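\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sdim}{\underline{\mathrm{Sdim}}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Mod}{Mod}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}

\begin{document}

\title[Complements of negative dimension]{Exceptional objects over self-injective algebras have complements of negative dimension}
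\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a connected self-injective algebra, a nonzero orthogonal complement of an
exceptional perfect complex has lower Serre dimension at most $-1/(m-1)$, where
$m$ is the period of the complex under the Nakayama functor. The bound is sharp.
It holds over any field, and it extends to all admissible subcategories generated
by a self-orthogonal complex with local endomorphism algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a connected finite-dimensional self-injective algebra over a field $k$,
and let $\nu$ be its Nakayama functor. If $A$ is symmetric, then $K^b(\proj A)$
has no nontrivial semiorthogonal decomposition, as Liu and Yang showed in
\cite{LY}. Without symmetry such decompositions are common: every exceptional
object generates one. This raises the question of which categories can occur as
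complements. Our main result gives a sharp restriction.

\medskip
\noindent{\bf Main Theorem.} {\em Let $X\neq 0$ be a self-orthogonal object of
$K^b(\proj A)$ such that $\thick(X)$ is admissible and has a nonzero left
orthogonal $\cB$. Let $m\geq 1$ satisfy $\nu^mX\cong X$. Assume that
\begin{itemize}
\item[(a)] $\End(X)$ is local, or
\item[(b)] $X\oplus\nu X\oplus\dots\oplus\nu^{m-1}X$ is self-orthogonal.
\end{itemize}
Then $m\geq 2$, and the lower Serre dimension of $\cB$ is at most $-1/(m-1)$.}
\medskip

An integer $m$ as in the statement always exists, and for each $m\geq2$ the bound
is attained. Case (a) covers all exceptional objects. Case (b) covers the
projective modules $eA$ for which $eAe$ has finite global dimension. The perfect
complexes over a finite-dimensional algebra, if they have a Serre functor, have
nonnegative lower Serre dimension. So do those on a smooth projective variety
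\cite{EL}. Hence $\cB$ is never of either kind.

The question comes from the theory of recollements \cite{BBD}. An algebra is
\emph{derived simple} if its derived category is not a nontrivial recollement of
derived categories of algebras, see \cite{W,AKLY}. The Main Theorem has the
following consequence.

\medskip
\noindent{\bf Corollary.} \emph{In a nontrivial recollement of $\cD^b(\fmod A)$ by
bounded derived categories of finite-dimensional algebras, both outer algebras
have at least two simple modules. If $A$ is representation-finite, the same holds
for unbounded derived categories.}
\medskip

The closest earlier work is that of Chen and Koenig \cite{CK}, whose abstract
states that all connected self-injective algebras are derived simple with respect
to bounded derived categories. We have not been able to consult their proof and do
not use it. Their statement contains the first half of the Corollary, so we claim
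no priority for that half. It does not give the Main Theorem, in which $\cB$ is
not assumed to come from an algebra. Serre dimensions of complements were computed
by Kuznetsov and Perry \cite{KP} for Fano complete intersections, by means of
spherical functors.

We expect $\cB$ to have negative lower Serre dimension without (a) or (b), but we
have not proved this. In particular, our method falls short of derived simpleness
in general.

The proof follows a single object as it is mutated around the $\nu$-orbit of $X$.
In case (b), its lowest nonvanishing degree rises after every $m-1$ steps. Case
(a) is reduced to case (b) by an extremal argument modelled on the
Auslander--Buchsbaum formula and on amplitude inequalities \cite{J}.

\section{Admissible subcategories and Serre dimension}

Throughout, $A$ is as above, modules are right modules, $D=\Hom_k(-,k)$, and
$\T=K^b(\proj A)=K^b(\inj A)$. The Nakayama functor is a Serre functor of $\T$:
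\[
\Hom(y,\nu Z)\cong D\Hom(Z,y)\qquad (y,Z\in\T).
\]
We write $\Hom^n(Z,y)=\Hom(Z,y[n])$ and
\[
e(Z,y)=\sup\{n\mid \Hom^n(Z,y)\neq0\},\qquad \sup\emptyset=-\infty .
\]
Thus $e(A,y)$ is the top cohomological degree of $y$, and $e(A,\nu y)=e(A,y)$.

An object $X$ is \emph{self-orthogonal} if $\Hom^n(X,X)=0$ for $n\neq0$. In that
case there is a triangle equivalence $K^b(\proj\End X)\simeq\thick(X)$ taking
$\End X$ to $X$, see \cite{K}. We use it to speak of the \emph{minimal complex}
of an object of $\thick(X)$. This is the representative whose differentials lie
in the radical. A self-orthogonal object is \emph{exceptional} if its
endomorphism algebra is a division algebra.

The first lemma is the argument of Al-Nofayee and Rickard \cite{AR}.

\begin{lemma}\label{l:period}
If $X\in\T$ is self-orthogonal, then $\nu^mX\cong X$ for some $m\geq1$.
\end{lemma}

\begin{proof}
A power of $\nu$ fixes the isomorphism class of each term of $X$. Over an
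algebraically closed field, the complexes with given terms form a variety, and a
complex $Y$ with $\Hom^1(Y,Y)=0$ has an open orbit in it \cite{JSZ}. There are
only finitely many open orbits, so a further power of $\nu$ fixes $X$. For an
arbitrary field, extend scalars and apply the Noether--Deuring theorem.
\end{proof}

A thick subcategory $\cA\subseteq\T$ is \emph{admissible} if its inclusion has both
adjoints. Exceptional objects generate admissible subcategories \cite{BK}. So does
$eA$ if $eAe$ has finite global dimension: the right adjoint is
$y\mapsto ye\otimes^{\mathbf L}_{eAe}eA$, and the left adjoint is obtained from the
right adjoint for $Ae$ by the duality $\Hom_A(-,A)$.

Let $\cA$ be admissible and $\cB={}^\perp\cA$. Serre duality gives
\begin{equation}\label{e:perp}
\cB=(\nu^{-1}\cA)^\perp ,
\end{equation}
so $\cB$ is admissible too. Let $L,R\colon\T\to\cB$ be the left and right adjoints
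of its inclusion. Each $y\in\T$ lies in a triangle $Ry\to y\to c\to Ry[1]$ with
$c\in\cA$. The Serre functor of $\cB$ is the autoequivalence $S=R\nu$, see
\cite{BK}.

Suppose that $\cB=\thick(G)\neq0$; one may take $G=LA$. Following Elagin and Lunts
\cite{EL}, the \emph{lower Serre dimension} of $\cB$ is
\[
\sdim\cB=-\limsup_{i\to\infty}\frac{e(G,S^iG)}{i}.
\]
For $Z,y\in\cB$, d\'evissage gives $e(Z,S^iy)\leq e(G,S^iG)+O(1)$. So the
dimension does not depend on $G$. Taking $Z=LA$ we also get
\begin{equation}\label{e:growth}
e(A,S^iy)\leq e(G,S^iG)+O(1)\qquad(y\in\cB).
\end{equation}

\begin{lemma}\label{l:algebra}
If $\cB\simeq K^b(\proj C)$ for a finite-dimensional algebra $C\neq0$, then
$\sdim\cB\geq0$.
\end{lemma}

\begin{proof}
We have $\Hom^n(C,SC)\cong D\Hom^{-n}(C,C)=0$ for $n>0$. So $SC$ is represented by
a complex of projectives in degrees $\leq0$. Since $S$ is a triangle functor, it
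preserves the class of such complexes. Hence $e(C,S^iC)\leq0$ for all $i\geq0$.
\end{proof}

We now fix $X$, $\cB$ and $m$ as in the Main Theorem, without assuming (a) or (b).
Put
\[
X_i=\nu^{-i}X,\qquad \cA_i=\thick(X_i),\qquad \cB_i=\nu^{-i}\cB,\qquad
\bar X=X_1\oplus\dots\oplus X_m .
\]
Then $X_{i+m}\cong X_i$, and $\cB_i={}^\perp\cA_i=\cA_{i+1}^\perp$ by
\eqref{e:perp}. We define triangles
\begin{equation}\label{e:tower}
y_i\to y_{i-1}\to c_i\to y_i[1],\qquad c_i\in\cA_i\quad(i\in\Z),
\end{equation}
as follows. For $i<0$ let $y_i=c_i=0$. Let $y_0=X_0$ and $c_0=X_0[1]$. For
$i\geq1$ let \eqref{e:tower} be the decomposition triangle of $y_{i-1}$ with
$y_i\in\cB_i$. All these objects lie in $\thick(\bar X)$.

\begin{lemma}\label{l:tower}
\begin{enumerate}
\item $\Hom^n(X_{i+1},y_i)=0$ unless $i=n=0$.
\item $m\geq2$, and $y_i\neq0$ for all $i\geq1$.
\item If $\sdim\cB>-1/(m-1)$, then there is a number $\delta$ with
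$0<\delta<1/(m-1)$ such that $e(A,y_i)$ and $e(A,c_i)$ are at most
$\delta i+O(1)$ as $i\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $i\geq1$ we have $y_i\in\cA_{i+1}^\perp$, and for $i<0$ we have $y_i=0$.
For $i=0$, Serre duality gives $\Hom^n(X_1,X_0)\cong D\Hom^{-n}(X_1,X_1)$.

(2) Suppose that $m=1$ or $y_1=0$. In either case $X_0\in\cA_1$, and so
$\cB=\cA_1^\perp\subseteq\cA_0^\perp$. Thus $\cA_0$ and $\cB$ are orthogonal in
both directions. As in the proof of \cite[Theorem 3.2]{LY}, the decomposition
triangle of the module $A$ then splits, and $A=\End(A)$ is the product of the
endomorphism algebras of the two summands. Both summands are nonzero, because they
generate $\cA_0$ and $\cB$. This contradicts connectedness. So $m\geq2$ and
$y_1\neq0$.

The right adjoint of the inclusion of $\cB_i$ is $\nu^{-i}R\nu^i$. Hence
$\nu^{i+1}y_{i+1}\cong R\nu(\nu^iy_i)$, and
\begin{equation}\label{e:serre}
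\nu^iy_i\cong S^{i-1}(\nu y_1)\qquad(i\geq1).
\end{equation}
As $S$ is an equivalence, $y_i\neq0$.

(3) Choose $\delta$ with $\max(0,-\sdim\cB)<\delta<1/(m-1)$. The bound for $y_i$
follows from \eqref{e:serre} and \eqref{e:growth}. The bound for $c_i$ then
follows from \eqref{e:tower}.
\end{proof}

\section{The case of a self-orthogonal orbit}

In this section $\End(X)$ is arbitrary.

\begin{thm}\label{t:orbit}
If $\bar X$ is self-orthogonal, then $\sdim\cB\leq-1/(m-1)$.
\end{thm}

\begin{proof}
For $0\neq y\in\thick(\bar X)$, let $b(y)$ be the least $n$ with
$\Hom^n(\bar X,y)\neq0$. Fix $i\geq1$ and an integer $b\leq b(y_{i-1})$. We first
show that
\begin{equation}\label{e:bottom}
\Hom^n(\bar X,c_i)=0\qquad\text{for }n<b .
\end{equation}
We may assume that $c_i\neq0$. Let $a$ be the lowest degree in which the minimal
complex of $c_i\in\cA_i$ has a nonzero term. The differential leaving this term
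lies in the radical, so $\Hom^{-a}(c_i,X_i)\neq0$. By Serre duality and
Lemma~\ref{l:tower}(1),
\[
D\Hom^{-a}(c_i,X_i)\cong\Hom^a(X_{i+1},c_i)\cong\Hom^a(X_{i+1},y_{i-1}).
\]
Hence $a\geq b$. So $c_i$ is an iterated extension of summands of objects $X_i[-n]$
with $n\geq b$. Since $\bar X$ is self-orthogonal, \eqref{e:bottom} follows.

The long exact sequence of \eqref{e:tower} now shows that $b(y_i)\geq b$, and that
for every $l$ the map
\[
\Hom^b(X_l,y_i)\to\Hom^b(X_l,y_{i-1})
\]
is injective.

Let $i\geq1$ and $b=b(y_i)$. For $i+1\leq l\leq i+m$, composing these injections
gives
\[
\Hom^b(X_l,y_{i+m-1})\hookrightarrow\Hom^b(X_l,y_{l-1})=0 ,
\]
where the vanishing is Lemma~\ref{l:tower}(1). These $X_l$ are all the summands in
the definition of $\bar X$. Therefore $b(y_{i+m-1})\geq b(y_i)+1$, and so
$b(y_i)\geq i/(m-1)-O(1)$.

Since $\bar X$ is a fixed bounded complex of projective $A$-modules, we obtain
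\[
e(A,y_i)\geq e(\bar X,y_i)-O(1)\geq b(y_i)-O(1)\geq \frac{i}{m-1}-O(1).
\]
By Lemma~\ref{l:tower}(3), this forces $\sdim\cB\leq-1/(m-1)$.
\end{proof}

The bound cannot be improved.

\begin{exa}
Let $A$ be the path algebra of an oriented cycle with $m\geq2$ vertices modulo the
paths of length two. Let $X$ be an indecomposable projective module. It is
exceptional, and $X_0,\dots,X_{m-1}$ are all the indecomposable projective
modules. The morphisms between them are spanned by the identities and by maps
$\alpha_i\colon X_{i+1}\to X_i$. Both (a) and (b) hold.

Put $W_j=RX_j$. Then $W_0=0$, and $G=W_1\oplus\dots\oplus W_{m-1}$ generates
$\cB=\cA_1^\perp$. We have $W_j=X_j$ for $2\leq j\leq m-1$, and there is a triangle
\[
W_1\to X_1\xrightarrow{\ \alpha_0\ }X_0\to W_1[1].
\]
Applying $S=R\nu$ gives $SW_j\cong W_{j-1}$ for $2\leq j\leq m-1$, and
$SW_1\cong W_{m-1}[-1]$. So $S^{m-1}G\cong G[-1]$, and $\sdim\cB=-1/(m-1)$.
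\end{exa}

\section{The local case}

Condition (a) does not imply (b). In the example above with $m\geq3$, the complex
$E=(X_2\xrightarrow{\alpha_1}X_1)$ is exceptional, but the identity of $X_2$ gives a
nonzero element of $\Hom^1(E,\nu^{-1}E)$. We will show that (b) does follow from
(a) if $\sdim\cB$ exceeds the stated bound.

For $c\in\cA_i$, let $t(c)$ be the highest degree in which the minimal complex of
$c$ has a nonzero term, with $t(0)=-\infty$. Locality enters only through the next
lemma.

\begin{lemma}\label{l:add}
If $\End(X)$ is local, then $e(Z,c)=t(c)+e(Z,X_i)$ for all $Z\in\T$ and
$c\in\cA_i$.
\end{lemma}

\begin{proof}
Put $t=t(c)$ and $s=e(Z,X_i)$. The filtration of $c$ by brutal truncations gives
$e(Z,c)\leq t+s$. So we may assume that $t$ and $s$ are finite.

Let $f\colon X_i^{r'}\to X_i^r$ be the differential of the minimal complex from
degree $t-1$ to degree $t$. Here $r\geq1$. The terms in degrees $\leq t-2$ form a
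quotient complex $c'$ with $e(Z,c')\leq t+s-2$. Hence $\Hom^{t+s}(Z,c)$ is the
cokernel of the map $V^{r'}\to V^r$ induced by $f$, where $V=\Hom^s(Z,X_i)$. Now
$V$ is a nonzero finite-dimensional left $\End(X_i)$-module, and the entries of
$f$ lie in $\rad\End(X_i)$. By Nakayama's lemma the cokernel is nonzero.
\end{proof}

\begin{thm}\label{t:local}
If $\End(X)$ is local, then $\sdim\cB\leq-1/(m-1)$.
\end{thm}

\begin{proof}
Suppose that $\sdim\cB>-1/(m-1)$. Put
\[
w_d=e(X_d,X_0),\qquad w=\max_{1\leq d\leq m}w_d .
\]
We have $w_m=0$, and $w_1=0$ by Serre duality. If $w=0$, then $\Hom^n(X_j,X_l)=0$
for all $j,l$ and all $n>0$. By Serre duality the same holds for $n<0$. So $\bar X$
is self-orthogonal, and Theorem~\ref{t:orbit} gives a contradiction. We may
therefore assume that $w\geq1$.

\medskip
\emph{Step 1: two extremal indices.} Let $d_0$ be the largest $d\in[1,m]$ with
$w_d=w$. Then $2\leq d_0\leq m-1$.

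Take $\delta$ as in Lemma~\ref{l:tower}(3), and choose $\varepsilon$ with
$\delta<\varepsilon<1/(m-1)$. Lemma~\ref{l:add} with $Z=A$ gives
$t(c_i)=e(A,c_i)-e(A,X)\leq\delta i+O(1)$. So the function
$i\mapsto t(c_i)-\varepsilon i$ attains its maximum at some $i_0\geq0$. Put
$\tau=t(c_{i_0})$. Then $t(c_i)\leq\tau+\varepsilon(i-i_0)$ for all $i$. As $t$
takes values in $\Z\cup\{-\infty\}$, this gives
\begin{equation}\label{e:extremal}
t(c_i)\leq\tau-1\quad(i<i_0),\qquad t(c_i)\leq\tau\quad(i_0<i\leq i_0+m-1).
\end{equation}
Since $t(c_0)=-1$, we have $\tau\geq0$ whenever $i_0>0$.

\medskip
\emph{Step 2: one period of the tower.} Put
\[
p=i_0+d_0-1\geq1,\qquad N=\tau+w,\qquad F^n(y)=\Hom^n(X_{p+1},y).
\]
For $p-m<i\leq p$, the number $d=p+1-i$ lies in $[1,m]$, and Lemma~\ref{l:add}
gives
\[
e(X_{p+1},c_i)=t(c_i)+w_d .
\]
If $i<i_0$, then $d>d_0$, so $w_d\leq w-1$. Together with \eqref{e:extremal} we
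obtain:
\begin{itemize}
\item[(i)] $F^{N-1}(c_i)=0$ for $p-m<i<i_0$;
\item[(ii)] $F^N(c_{i_0})\neq0$;
\item[(iii)] $F^{N+1}(c_i)=0$ for $i_0<i\leq p$.
\end{itemize}
At the two ends of the period we have
\begin{equation}\label{e:ends}
F^{N+1}(y_p)=0,\qquad F^N(y_{p-m})=0 .
\end{equation}
The first equality is Lemma~\ref{l:tower}(1), since $p\neq0$. As
$X_{p+1}\cong X_{p-m+1}$, the second follows from the same lemma unless $p=m$ and
$N=0$. But if $p=m$, then $i_0=m+1-d_0>0$, so $\tau\geq0$ and $N\geq1$.

\medskip
\emph{Step 3: a class that cannot be cancelled.} The triangles \eqref{e:tower} give
exact sequences
\[
F^{n-1}(c_i)\to F^n(y_i)\to F^n(y_{i-1})\to F^n(c_i)\to F^{n+1}(y_i).
\]
By (i), the map $F^N(y_i)\to F^N(y_{i-1})$ is injective for $p-m<i<i_0$. So
\eqref{e:ends} implies $F^N(y_{i_0-1})=0$. Hence $F^N(c_{i_0})$ embeds in
$F^{N+1}(y_{i_0})$, which is therefore nonzero by (ii). By (iii), the map
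$F^{N+1}(y_i)\to F^{N+1}(y_{i-1})$ is surjective for $i_0<i\leq p$. It follows
that $F^{N+1}(y_p)\neq0$. This contradicts \eqref{e:ends}.
\end{proof}

Lemma~\ref{l:tower}(2) and Theorems~\ref{t:orbit} and \ref{t:local} prove the Main
Theorem.

\begin{rem}
If $\End(X)$ is not local, then the equality in Lemma~\ref{l:add} becomes an
inequality. The top term of $c$ and the top degree of $\Hom^*(Z,X_i)$ may involve
different simple modules. Statement (ii) can then fail, and this is where our
argument stops.
\end{rem}

We turn to recollements. Their functors are denoted by $i^*,i_*,i^!$ and
$j_!,j^*,j_*$, as in \cite{BBD}. The left term belongs to a finite-dimensional
algebra $B$, and the right term to a finite-dimensional algebra $C$. For unbounded
derived categories we need a condition from \cite{LY}:
\begin{itemize}
\item[(\#)] every finitely generated non-projective $A$-module $M$ has
$\Ext^n_A(M,M)\neq0$ for infinitely many $n$.
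\end{itemize}
It holds if $A$ is representation-finite, see \cite[Section 4]{LY}. The proof of
\cite[Proposition 4.1]{LY} shows that, under (\#), every self-orthogonal object of
$\cD^b(\fmod A)$ is perfect.

\begin{lemma}\label{l:rec}
Consider a recollement of $\cD^b(\fmod A)$ by $\cD^b(\fmod B)$ and
$\cD^b(\fmod C)$, or assume \textup{(\#)} and consider a recollement of
$\cD(\Mod A)$ by $\cD(\Mod B)$ and $\cD(\Mod C)$. Then $\cA=i_*K^b(\proj B)$ is an
admissible subcategory of $\T$, and ${}^\perp\cA=j_!K^b(\proj C)$.
\end{lemma}

\begin{proof}
We claim that $i^*$ and $j_!$ preserve perfect complexes, that $i_*$ maps
$\cD^b(\fmod B)$ to $\cD^b(\fmod A)$, and that $i_*B$ and $i_*DB$ lie in $\T$.

Consider first the bounded case. An object $x$ is perfect if and only if, for each
$y$, we have $\Hom^n(x,y)=0$ for $n\gg0$. So a triangle functor with a right adjoint
preserves $K^b(\proj)$. Dually, one with a left adjoint preserves $K^b(\inj)$. This
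proves the claim.

In the unbounded case, $i^*$ and $j_!$ preserve compact objects, because their
right adjoints preserve coproducts. The formula $H^n(i_*y)=\Hom^n(i^*A,y)$ gives
the second assertion. The objects $i_*B$ and $i_*DB$ are self-orthogonal, so they
are perfect by (\#).

It follows in both cases that $DB\cong i^*i_*DB$ is perfect. Hence
$K^b(\inj B)\subseteq K^b(\proj B)$. For a finitely generated $B$-module $M$, the
space
\[
\bigoplus_n\Hom^n(M,i^!DA)\cong\bigoplus_n\Hom^n(i_*M,DA)
\]
is finite-dimensional. Taking $M=B$ and $M=B/\rad B$ shows that
$i^!DA\in K^b(\inj B)$. As $DA$ generates $\T$, both $i^!$ and $i^*$ map $\T$ to
$K^b(\proj B)$. So $\cA$ is admissible.

Finally, let $y\in{}^\perp\cA\subseteq\T$. Then $i^*y=0$, so $y\cong j_!j^*y$. The
object $j^*y$ is perfect. In the bounded case this holds because $j^*$ has a right
adjoint. In the unbounded case it holds because $j_!$ is fully faithful and
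preserves coproducts. The reverse inclusion follows from $i^*j_!=0$.
\end{proof}

\begin{cor}
In the situation of Lemma~\ref{l:rec}, suppose that $B$ and $C$ are nonzero. Then
each of them has at least two simple modules. In particular, no such recollement
exists if $A$ has at most three simple modules.
\end{cor}

\begin{proof}
Put $\cB={}^\perp\cA\simeq K^b(\proj C)$. If $B$ has only one simple module, then
$\cA$ is generated by a self-orthogonal object with local endomorphism algebra. By
Lemma~\ref{l:period} and Theorem~\ref{t:local}, we get $\sdim\cB<0$. This
contradicts Lemma~\ref{l:algebra}.

If $C$ has only one simple module, apply the same argument to the admissible
subcategory $\cB$. By \eqref{e:perp}, its left orthogonal is
$\nu^{-1}\cA\simeq K^b(\proj B)$.

The last assertion follows from $K_0(\T)\cong K_0(\cA)\oplus K_0(\cB)$.
\end{proof}

\end{document}
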